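# The inverse product of the distances to two subspaces is an integrable potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Veselov and Ye found an integrable two-centre problem on $S^2$ in the field of a Dirac monopole. We show that it is the case $n=1$ of an integrable system on $\mathbb CP^n$, in a monopole field of any charge, in which the centres are replaced by two arbitrary projective subspaces. The same construction works on $S^n$ and $\mathbb R^n$. We give a $4\times4$ Lax pair with spectral parameter and a complete commuting set of integrals of degree at most four in the momenta. One special case is a scalar potential in $\mathbb R^3$ with three commuting quadratic integrals that separates in no orthogonal coordinate system.

## 1. Known results and the new theorem

Let $A>B>0$ and $Q(q)=(A-B)q_2^2+(\sqrt A\,q_3-\sqrt B)^2$. Veselov and Ye [1] showed by direct calculation that

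$$H_{VY}=\tfrac12|M|^2-\frac{\mu_0}{\sqrt Q},\qquad F_{VY}=AM_1^2+BM_2^2+2\sqrt{AB}\Big((M\cdot q)M_3-\frac{\mu_0q_3}{\sqrt Q}\Big)$$

commute on every leaf $|q|=1$, $M\cdot q=\text{const}$ of $e(3)^*$. They also gave quantum and hyperbolic versions. In [2], building on work of Ferapontov, Sayles and Veselov, they classified the two-dimensional systems with a constant nonzero magnetic field, a nonconstant potential, a quadratic integral and no linear one. That list includes a deformation of $H_{VY}$ to non-round metrics.

In higher dimensions, integrability is known for two-centre MICZ–Kepler systems [3] and for magnetic geodesic flows on spheres with a constant ambient 2-form [4, 5]. These are different Hamiltonians. To my knowledge, neither a Lax pair nor a higher-dimensional extension of $H_{VY}$ has been given.

Our starting point is the factorisation $Q=4A\sin^2(\theta_1/2)\sin^2(\theta_2/2)$, where $\theta_a$ are the spherical distances to the two centres.

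Call a system with $k$ degrees of freedom *integrable* if it has $k$ Poisson-commuting integrals, including the Hamiltonian, that are analytic away from the singularities of the potential and independent on a dense open set.

**Theorem 1.** *For every $n\ge1$ and $\mu\in\mathbb R$, the following systems are integrable, with explicit integrals that are polynomials of degree at most four in the momenta.*

**(a)** *A particle on $\mathbb CP^n=S^{2n+1}/U(1)$, in the magnetic field given by any real multiple of the Fubini–Study form, with potential*
$$U=\frac{\mu}{\sin d_1\,\sin d_2}.$$
*Here $d_1,d_2$ are the distances to any two nonempty proper projective subspaces.*

**(b)** *A particle on $S^n$ with the same potential, where $d_1,d_2$ are the distances to any two nonempty proper great subspheres.*

**(c)** *A particle in $\mathbb R^n$ with potential $\mu/(d_1d_2)$, where $d_1,d_2$ are the distances to any two nonempty proper affine subspaces.*

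*Each system has a $4\times4$ Lax pair with spectral parameter.*

There is no restriction on the dimensions or the relative position of the subspaces. The main theorem of [1] is (a) with $n=1$; see §7.1.

The proof relates these systems to the two interacting tops of Reyman and Semenov-Tian-Shansky [6]. It also uses the determinant duality of Moser and Adams–Harnad–Hurtubise [7], coupling-constant metamorphosis [8], and Thimm's chains of subalgebras [9]. What we need from these methods is proved below.

## 2. The Lax pair

Let $V$ be a real Euclidean space of dimension $N$, and let $E_1,E_2$ be proper affine subspaces. Let $V_a$ be the normal space of $E_a$, and $P_a$ the orthogonal projection onto $V_a$. For $(x,p)\in T^*V$, let $x_a\in V_a$ be $x$ minus its nearest point in $E_a$. Put

$$r_a=|x_a|,\qquad u_a=P_ap,\qquad U=\frac{\mu}{r_1r_2},\qquad H=\tfrac12|p|^2+U.$$

Form the *external* orthogonal sum $\tilde V=V_1\oplus V_2$, with the symmetric operator
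$$\Gamma(v_1,v_2)=(P_1v_2,P_2v_1),\qquad \|\Gamma\|\le1.$$
We write $a\cdot b$ for the inner product of $V$ and $a^Tb$ for that of $\tilde V$. Let $\mathbf x=(x_1,x_2)$ and $\mathbf u=(u_1,u_2)$ be the matrices with these two columns in $\tilde V$. In particular, $\mathbf x^T\mathbf x$ and $\mathbf u^T\mathbf x$ are diagonal. Set

$$\sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad G=1+\lambda\sigma,\quad R=(\lambda-\Gamma)^{-1},\quad D=U\operatorname{diag}(r_1^{-2},r_2^{-2}),$$

$$X=\mathbf x^TR\,\mathbf x,\qquad Y=\mathbf x^TR\,\mathbf u,\qquad Z=\mathbf u^TR\,\mathbf u-U\sigma,$$

$$W=\begin{pmatrix}X&Y\\Y^T&Z\end{pmatrix},\qquad \Omega=\begin{pmatrix}0&G\\-G&0\end{pmatrix},\qquad \mathcal N=\begin{pmatrix}0&DG\\1&0\end{pmatrix}.$$

Every diagonal $2\times2$ matrix $C$ satisfies
$$\sigma C+C\sigma=(\operatorname{tr}C)\,\sigma.\tag{1}$$

**Proposition 2.** *Along the flow of $H$, the matrix $L=\Omega^{-1}W$ satisfies $\dot L=[L,\mathcal N]$.*

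*Proof.* Hamilton's equations give $\dot{\mathbf x}=\mathbf u$ and $\dot{\mathbf u}=\mathbf xD+\Gamma\mathbf xD\sigma$. Since $R\Gamma=\lambda R-1$, we have $R\dot{\mathbf u}=R\mathbf xDG-\mathbf xD\sigma$. Also $\mathbf x^T\mathbf xD=U\cdot1$, and $\mathbf u^T\mathbf xD$ is diagonal with trace $-\dot U$. Using (1), we get
$$\dot X=Y+Y^T,\qquad \dot Y=Z+XDG,\qquad \dot Z=GDY+Y^TDG.$$
This says $\dot W=\mathcal N^TW+W\mathcal N$. Finally $\mathcal N^T\Omega=-\Omega\mathcal N$, because $\Omega\mathcal N=\operatorname{diag}(G,-GDG)$ is symmetric. ∎

So $\chi(\lambda,w)=\det(W-w\Omega)$ is conserved. Transposition shows that it is even in $w$. With $\bar G=1-\lambda\sigma$,

$$\chi=(1-\lambda^2)^2w^4+F(\lambda)w^2+\Delta(\lambda),\qquad F=\operatorname{tr}(\bar GX\bar GZ-\bar GY\bar GY),\quad \Delta=\det W.\tag{2}$$

The integrals $F(\lambda)$ and $\Delta(\lambda)$ are rational in $\lambda$. They are homogeneous of degrees 2 and 4 when $\deg p=1$ and $\deg\mu=2$. For example, letting $\lambda\to\infty$ gives

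$$F_\infty=r_1^2|u_2|^2+r_2^2|u_1|^2-2(x_1\cdot u_1)(x_2\cdot u_2)+2U\,(r_1^2+r_2^2-x_1\cdot x_2).\tag{3}$$

**Spheres.** Suppose that $E_1,E_2$ are linear. The maps $p\mapsto p+sx$ and $(x,p)\mapsto(sx,p/s)$ change $W-w\Omega$ by congruences of determinant one. Hence $\chi$ commutes with $|x|^2$, with $x\cdot p$, and therefore with
$$H_S=|x|^2H-\tfrac12(x\cdot p)^2=\tfrac12|x\wedge p|^2+|x|^2U.$$

The space $T^*S^{N-1}=\{|x|=1,\ x\cdot p=0\}$ is the symplectic reduction of $T^*V$ at $|x|^2=1$. So restriction to it preserves brackets of functions that commute with $|x|^2$. On the sphere $r_a=\sin d_a$, so $H_S$ restricts to system (b). Its flow differs from that of $H$ by the term $-2Hx$ in $\dot p$. Thus Proposition 2 holds for it with $DG$ replaced by $DG-2H$.

**Projective spaces.** Suppose that $V=\mathbb C^{n+1}$ and that $E_1,E_2$ are complex linear. The $U(1)$-action has momentum $J=ix\cdot p$. On the level $J=\nu$ in $T^*S^{2n+1}$, write $p=p_{\rm hor}+\nu\,ix$.

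The quotient of this level is $T^*\mathbb CP^n$, with magnetic term $\nu$ times the curvature of the Hopf connection, and $H_S=\frac12|p_{\rm hor}|^2+U+\frac12\nu^2$. This is system (a). The Lax pair is $U(1)$-invariant, so it descends.

## 3. The integrals commute

**Proposition 3.** *The functions $\chi(\lambda,w)$ on $T^*V$ pairwise Poisson-commute.*

*Proof.* We may take $|\lambda|>1$ and $w\ne0$.

**Step 1: reduction to a direct sum.** Multiplying $V,E_1,E_2$ by a common Euclidean factor does not change $\chi$. After we do so with a large factor, an arbitrarily small rotation of $E_1$ makes $V_1\cap V_2=0$. The brackets depend continuously on the subspaces, so we may assume $V_1\cap V_2=0$. Discarding $(V_1+V_2)^\perp$, we may also assume $V=V_1+V_2$.

Write $p=p_1+p_2$ with $p_a\in V_a$. Then $(x_a,p_a)$ are canonical coordinates.

**Step 2: $W$ is congruent to a Gram matrix.** Put $\mathbf p=(p_1,p_2)$, and define the diagonal matrices $\delta=\mathbf x^T\mathbf p$ and $\Pi=\mathbf p^T\mathbf p$. Then
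$$\mathbf u=\mathbf pG-R^{-1}\mathbf p\sigma,\qquad \mathbf p^T\Gamma\mathbf p=(p_1\cdot p_2)\sigma,\qquad H=\tfrac12\operatorname{tr}\Pi+p_1\cdot p_2+U.$$
Let $K=\sigma G^{-1}=(\lambda+\sigma)^{-1}$. Substituting and using (1) gives

$$YG^{-1}=\mathbf x^TR\,\mathbf p-\delta K,\qquad G^{-1}ZG^{-1}=\mathbf p^TR\,\mathbf p-\tfrac12(\Pi K+K\Pi)-HK\sigma K.\tag{4}$$

Give $\hat V_a=V_a\oplus\mathbb R^2$ the quadratic form $|v|^2-2\alpha_a\beta_a$, and let $\hat V=\hat V_1\oplus\hat V_2$. Define vectors of $\hat V_a$ by
$$\hat x_a=(x_a,\ x_a\cdot p_a,\ 0),\qquad \hat p_a=(p_a,\ \tfrac12|p_a|^2,\ 1).$$
Write elements of $\hat V$ as $(v,\alpha,\beta)\in\tilde V\oplus\mathbb R^2\oplus\mathbb R^2$. For a constant $h$, let
$$\Gamma_h(v,\alpha,\beta)=(\Gamma v,\ -\sigma\alpha+h\sigma\beta,\ -\sigma\beta).$$
This operator is self-adjoint and exchanges $\hat V_1$ and $\hat V_2$. Moreover,
$$(\lambda-\Gamma_h)^{-1}(v,\alpha,\beta)=(Rv,\ K\alpha+hK\sigma K\beta,\ K\beta),\qquad \det(\lambda-\Gamma_h)=(1-\lambda^2)^2\det(\lambda-\Gamma).$$

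Let $\Psi:\mathbb R^4\to\hat V$ have columns $\hat x_1,\hat x_2,\hat p_1,\hat p_2$. Put $g=\operatorname{diag}(1,G)$ and $\Omega_0=\Omega|_{\lambda=0}$. By (4),
$$W-w\Omega=g^T\big(\Psi^*(\lambda-\Gamma_h)^{-1}\Psi-w\Omega_0\big)g\quad\text{at }h=H.$$
The identity $\det(1+CC')=\det(1+C'C)$ now gives $\chi=\chi_h|_{h=H}$, where

$$\chi_h(\lambda,w)=w^4\,\frac{\det(\lambda-\Gamma_h+m/w)}{\det(\lambda-\Gamma)},\qquad m=\Psi\Omega_0\Psi^*=\sum_a(\hat x_a\hat p_a^*-\hat p_a\hat x_a^*).\tag{5}$$

**Step 3: $m$ is a momentum map.** It takes values in $\mathfrak k=\mathfrak{so}(\hat V_1)\oplus\mathfrak{so}(\hat V_2)$. The map $p_a\mapsto\hat p_a$ is a chart of the projectivised null cone of $\hat V_a$. So $\Xi\in\mathfrak{so}(\hat V_a)$ acts on $p_a$-space by the vector field $v_\Xi$ defined by $d\hat p_a(v_\Xi)\equiv\Xi\hat p_a$ modulo $\hat p_a$.

The differential $d\hat p_a$ is isometric, its image is orthogonal to $\hat p_a$, and $\hat x_a=d\hat p_a(x_a)$. Therefore
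$$-\tfrac12\operatorname{tr}(m\Xi)=\hat x_a^*\,\Xi\,\hat p_a=x_a\cdot v_\Xi(p_a).$$
Up to a constant, $m$ is thus the momentum map of a cotangent-lifted action. It is a Poisson map for a multiple of the Lie–Poisson bracket of $\mathfrak k$.

**Step 4: the $\chi_h$ commute for fixed $h$.** This is the standard argument for interacting tops. Let $\mathfrak p$ be the space of self-adjoint operators that exchange $\hat V_1$ and $\hat V_2$. Then $\mathfrak g=\mathfrak k\oplus\mathfrak p$ is a $\mathbb Z_2$-graded orthogonal Lie algebra, with nondegenerate trace form $\langle\,,\rangle$. By (5), each $\chi_h(\lambda,w)$ has the form $f(m+s\Gamma_h)$, with $f$ an invariant polynomial on $\mathfrak g$ and $s=-w$.

Take two such functions, with parameters $s,s'$. Split their gradients as $\xi_0+\xi_1$ and $\eta_0+\eta_1$ along $\mathfrak k\oplus\mathfrak p$. Invariance gives
$$[m,\xi_0]+s[\Gamma_h,\xi_1]=0,\qquad [m,\xi_1]+s[\Gamma_h,\xi_0]=0,$$
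and likewise for $\eta$ and $s'$. Put
$$a=\langle m,[\xi_0,\eta_0]\rangle,\quad b=\langle m,[\xi_1,\eta_1]\rangle,\quad c=\langle\Gamma_h,[\xi_1,\eta_0]\rangle,\quad d=\langle\Gamma_h,[\xi_0,\eta_1]\rangle.$$
Pairing the four equations with $\eta_0,\eta_1,\xi_0,\xi_1$ gives $a=-sc=-s'd$ and $b=-sd=-s'c$. Hence $(s^2-s'^2)c=0$. So the Lie–Poisson bracket $a$ vanishes when $s^2\neq s'^2$, and by continuity it always vanishes.

**Step 5: substituting $h=H$.** Let $\chi,\chi'$ correspond to two values of $(\lambda,w)$. At a point where $H=h$, the differentials $d\chi$ and $d\chi_h$ differ by a multiple of $dH$, and similarly for $\chi'$. Both $\chi$ and $\chi'$ commute with $H$ by Proposition 2. Thus $\{\chi,\chi'\}=\{\chi_h,\chi_h'\}=0$ at that point. ∎

## 4. Integrals from symmetry

In §§4–5, $V$ is a vector space over $\mathbb K=\mathbb R$ or $\mathbb C$, and $E_1,E_2$ are $\mathbb K$-linear subspaces. Inner products, exterior products, spans and dimensions are always real.

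The normal form of two projections [10] is an orthogonal decomposition into $\mathbb K$-subspaces
$$V=V_{00}\oplus V_{10}\oplus V_{01}\oplus V_{11}\oplus\bigoplus_j(T_j\oplus T_j).$$
On $V_{ab}$ we have $P_1=a$ and $P_2=b$. On $T_j\oplus T_j$,
$$P_1=\begin{pmatrix}t_j&\sqrt{t_j(1-t_j)}\\ \sqrt{t_j(1-t_j)}&1-t_j\end{pmatrix},\qquad P_2=\begin{pmatrix}1&0\\0&0\end{pmatrix},$$
with distinct $t_j\in(0,1)$. Call the nonzero spaces among the $V_{ab}$ and $T_j$ *blocks*.

For each block $T$, the real orthogonal group $O(T)$ acts on $V$ and preserves $E_1,E_2$. Its angular momentum $\Lambda\in\bigwedge^2T$ is the $T$-part of $x\wedge p$, summed over both copies if $T=T_j$.

Fix an orthonormal $\mathbb K$-basis $e_1,e_2,\dots$ of $T$. A subscript $\le k$ or $<k$ denotes projection onto the corresponding $\mathbb K$-coordinates. Put $\omega_k=\Lambda_{\le k}\wedge\Lambda_{\le k}$. The *functions of level $k$* are:

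- **first kind:** $|\Lambda_{\le k}|^2$ and, if $\mathbb K=\mathbb C$, also $J_k=\Lambda(e_k,ie_k)$;
- **second kind:** $|\omega_k|^2$ and, if $\mathbb K=\mathbb C$, also $I_k=|\omega_k(e_k,ie_k,\cdot,\cdot)|^2$.

Let $\mathcal G$ be the set of these functions over all blocks and levels. They commute with $H$, $H_S$, $|x|^2$ and $\chi$, all of which are $O(T)$-invariant.

They also commute with each other. Different blocks clearly commute. A function of level $k$ is $SO(T_{<k})$-invariant, so it commutes with all lower levels. Within level $k$, the functions $|\Lambda_{\le k}|^2$ and $|\omega_k|^2$ are Casimirs of $\mathfrak{so}(T_{\le k})$, and $I_k$ is invariant under the rotation generated by $J_k$.

In the complex case $J$ is the sum of all the $J_k$, so every function in $\mathcal G$ is $U(1)$-invariant.

From now on, *determine* means "determine up to finitely many choices". If the values of some polynomials always determine a real vector, then their differentials have full rank on a dense open set, by the constant rank theorem.

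**Lemma 4.** *Let $T$ be a block and $y\in T$.*

*(i) If all coordinates of $a\in T$ are nonzero, the values of the first-kind functions at $\Lambda=a\wedge y$ determine $y$ modulo $\mathbb Ra$.*

*(ii) Let $\dim T\ge3$. For generic $\zeta,\xi\in T$ with real coordinates and generic $\eta\in T$, the values of the second-kind functions at $\Lambda=\zeta\wedge\xi+\eta\wedge y$ determine $y$ modulo $\operatorname{span}(\zeta,\xi,\eta)$.*

*Proof.* (i) Normalise $y$ so that $y_1\perp a_1$. Then $y_1=0$ in the real case, and $J_1$ fixes $y_1$ in the complex case. Given $y_{<k}$, the function $|\Lambda_{\le k}|^2$ is a quadratic polynomial in $y_k$ with positive definite quadratic part. The coordinate $y_k$ ranges over a real line, which in the complex case is cut out by $J_k$. So there are at most two choices for $y_k$.

(ii) Put $\varphi=2\,\zeta\wedge\xi\wedge\eta$, so that $\omega_k=(\varphi\wedge y)_{\le k}$. Let $k_0=3$ in the real case and $k_0=2$ in the complex case. Generically $\varphi_{\le k_0}\ne0$. Normalise $y$ so that $y_{\le k_0}$ is orthogonal to $\zeta,\xi,\eta$. Then $y_{\le k_0}=0$ in the real case, and $|\omega_2|^2$ fixes $y_{\le k_0}$ up to sign in the complex case.

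Now let $k>k_0$ and suppose $y_{<k}$ is given. In the real case, $|\omega_k|^2$ is a polynomial in $y_k$ with quadratic part $|\varphi_{<k}|^2|y_k|^2$, so it determines $y_k$.

In the complex case, $|\omega_k|^2-I_k$ has that quadratic part, so it confines $y_k$ to a circle or a point. The quadratic part of $I_k$ is generically not a multiple of $|y_k|^2$, since for $(\zeta,\xi,\eta)=(e_1,e_2,e_k)$ it equals $4(\operatorname{Im}y_k)^2$. Hence each level set of $I_k$ meets the circle in a finite set. ∎

## 5. Independence

The *fibre rank* of a family of functions at $(x,p)$ is the rank of their differentials with respect to $p$.

**Proposition 5.** *Let $\mu=0$, $\dim E_1\le\dim E_2$ and $0\ne E_2\ne V$. The family consisting of $H_S$, all $F(\lambda)$, all $\Delta(\lambda)$ and $\mathcal G$ has fibre rank $N-1$ at some point. If $\mathbb K=\mathbb C$, this point can be chosen with $J=0$. If $\mathbb K=\mathbb R$ and $V_{00}=0$, then $H_S$ and the top level of the block $V_{11}$ can be omitted.*

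*Proof.* All these functions are invariant under $p\mapsto p+sx$, so the rank is at most $N-1$. For the lower bound, put
$$x=\eta+\epsilon\zeta,\qquad p=\xi+\epsilon^2\pi,\qquad \zeta,\xi\in E_2,\quad \eta,\pi\in V_2,\quad |\eta|=1,\quad \pi\perp\eta.$$
We differentiate with respect to the $N-1$ variables $(\xi,\pi)$. On each block, $\Lambda=\epsilon\,\zeta\wedge\xi+\epsilon^2\eta\wedge\pi$. We divide each function by a suitable power of $\epsilon$ and set $\epsilon=0$. The limits fall into two groups.

- **Group I** does not depend on $\pi$. It consists of $H_S^0=\frac12|\xi|^2$, of $F^0=F|_{\epsilon=0}$, and of the first-kind functions of $\zeta\wedge\xi$ on $V_{00}$, $V_{10}$ and the $T_j$.
- **Group II** consists of $\Delta^0=\lim\epsilon^{-4}\Delta$, of the first-kind functions of $\eta\wedge\pi$ on $V_{01}$ and $V_{11}$, and of the second-kind functions of $\zeta\wedge\xi+\eta\wedge\pi$ on the $T_j$.

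We show that Group I has full rank in $\xi$ and Group II has full rank in $\pi$.

**Step 1: Group I.** Put $t=\lambda^2$, $\rho=(t-\Gamma^2)^{-1}$ and $u=P_1\xi$, so that $R=(\lambda+\Gamma)\rho$. At $\epsilon=0$ we have $\mathbf x=(\Gamma\eta,\eta)$ and $\mathbf u=(u,0)$. The first column of $\mathbf x\bar G$ is $-R^{-1}\eta$. Since $\eta^TR^{-1}\eta=\lambda$ and $\eta^Tu=0$, formula (2) gives

$$F^0=\lambda\,u^TRu=t\,u^T\rho u=|\xi_{10}|^2+\sum_j\frac{t(1-t_j)}{t-t_j}|\xi_j|^2.\tag{6}$$

Thus $F^0$ and $H_S^0$ fix the norm of $\xi$ in each block, and $H_S^0$ is needed only for $V_{00}$. By Lemma 4(i), Group I determines $\xi$ for generic $\zeta$. In the real case it therefore has full rank at generic $(\zeta,\xi)$.

In the complex case, take $\zeta$ with nonzero real coordinates. Then $J_k=\zeta_k\operatorname{Im}\xi_k$, so the common kernel of the $dJ_k$ consists of the vectors with real coordinates. On those vectors the other functions are the functions of the real case. So in both cases Group I has full rank at generic $\zeta,\xi$ *with real coordinates*. We choose $\zeta,\xi$ in this way, and we choose $\eta$ generic.

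If $P_1=P_2$, then $V_2=V_{11}$, and Group II determines $\pi$ by Lemma 4(i). In Steps 2–4 assume $P_1\neq P_2$. Since $\dim V_{10}\ge\dim V_{01}$, there is then a block $V_{10}$ or $T_j$, so $u\ne0$.

**Step 2: computing $\Delta^0$.** Let $v=\Gamma u\in V_2$, and define on $V_2$
$$S=\Gamma^2-\frac{vv^T}{|u|^2},\qquad [a,b]=a^T(t-S)^{-1}b.$$
The Cauchy–Schwarz inequality gives $S\ge0$.

The limit $\Delta^0$ is the Gram determinant of $\Gamma\eta,\eta,\pi,u$ for the bilinear form $R$. Replace $\Gamma\eta$ by $R^{-1}\eta=\lambda\eta-\Gamma\eta$. The first row of the Gram matrix becomes $(\lambda,1,0,0)$.

Now take the Schur complement of the entry $u^TRu=F^0/\lambda$. Since $F^0=|u|^2+v^T\rho v$, the Sherman–Morrison formula gives, for $a,b\in V_2$,
$$a^TRb-\frac{(a^TRu)(b^TRu)}{u^TRu}=\lambda\Big(a^T\rho b-\frac{(a^T\rho v)(b^T\rho v)}{F^0}\Big)=\lambda[a,b].$$
Expanding the remaining $3\times3$ determinant gives

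$$\Delta^0=F^0\,\Phi(t),\qquad \Phi(t)=\big(t[\eta,\eta]-1\big)[\pi,\pi]-t[\eta,\pi]^2.\tag{7}$$

Since $F^0\not\equiv0$, the values of Group II fix the rational function $\Phi$.

**Step 3: the eigenspaces of $S$.** They are as follows.

- $\ker(S-1)=V_{11}$, because $S\le\Gamma^2\le1$ and $v\perp V_{11}$.
- $\ker(S-t_j)=T_j\cap\xi_j^\perp$. Indeed, $v_j$ is a nonzero multiple of $\xi_j$, so the $T_j$-component of the equation $Sa=t_ja$ forces $v^Ta=0$.
- $\ker S=\{a:\Gamma a\in\mathbb Ru\}$. If $V_{10}\ne0$, then $u\notin\Gamma V_2$ and this space is $V_{01}$. If $V_{10}=0$, then $V_{01}=0$ and it has dimension at most one.
- Any other eigenvalue $b$ is simple, with eigenvector $(\Gamma^2-b)^{-1}v$.

The operator $S$ does not depend on $\eta$. So we may assume that $\eta$ has a nonzero component $\eta_b$ in every eigenspace. Write
$$\pi=\sum_b(\theta_b\eta_b+\pi_b'),\qquad \pi'_b\in\ker(S-b),\quad \pi_b'\perp\eta_b.$$

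**Step 4: Group II determines $\pi$.** For $b>0$, the coefficient of $(t-b)^{-2}$ in $\Phi$ is $b|\eta_b|^2|\pi_b'|^2$. So $|\pi'_b|$ is known for $b>0$.

First we determine each $\pi_b'$. It is zero on a one-dimensional eigenspace. On $V_{01}$ and $V_{11}$ it is determined by Lemma 4(i). In the real case, the only top-level function of $V_{11}$ used here is $|\eta_b|^2|\pi_b'|^2$ with $b=1$, which $\Phi$ already supplies.

For $b=t_j$, the vector $\pi_b'$ is the projection of $\pi$ onto $T_j\cap\{\xi_j,\eta_j\}^\perp$. It is zero if $\dim T_j\le2$. Otherwise Lemma 4(ii) confines it to finitely many lines, and its known norm then determines it.

It remains to determine the $\theta_b$. If $0$ is an eigenvalue of $S$, then
$$\operatorname{Res}_{t=0}\Phi=-\theta_0^2|\eta_0|^2-(1-|\eta_0|^2)|\pi_0'|^2,$$
which determines $\theta_0$. Suppose $S$ has $e\ge1$ distinct positive eigenvalues. The function
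$$t[\eta,\eta]-1=\sum_{b>0}\frac{b|\eta_b|^2}{t-b}$$
has $e-1$ zeros strictly between them. At these zeros, (7) fixes up to sign the values of
$$[\eta,\pi]=\sum_b\frac{\theta_b|\eta_b|^2}{t-b}.$$

Take two solutions with the same $\theta_0$ and the same such values. The difference of their functions $[\eta,\pi]$ has denominator of degree $e$. Its numerator has degree at most $e-2$, because $\sum_b\theta_b|\eta_b|^2=\eta\cdot\pi=0$. It has $e-1$ zeros, so it vanishes. Thus $\pi$ is determined.

**Step 5: conclusion.** At generic $\pi$, the limiting Jacobian is block triangular and has rank $N-1$. This rank persists for small $\epsilon\ne0$.

In the complex case, $J=\epsilon\,i\zeta\cdot\xi+\epsilon^2\,i\eta\cdot\pi$, and $i\zeta\cdot\xi=0$ by our choice of $\zeta,\xi$. Replacing $\xi$ by $\xi-\epsilon(i\eta\cdot\pi)|\zeta|^{-2}\,i\zeta$ makes $J=0$. This change is $O(\epsilon)$, so it preserves the rank for small $\epsilon$. ∎

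## 6. Proof of Theorem 1

Order the subspaces so that $\dim E_1\le\dim E_2$. The Lax pairs were given in §2, and commutativity was proved in §§2–4.

For independence, note that the leading parts of our integrals in the momenta are obtained by setting $\mu=0$, and in case (a) also $\nu=0$. Suppose these leading parts have full fibre rank at one point. By analyticity they have full rank on a dense open set. Choose a maximal independent subfamily containing the kinetic energy. The fibre Jacobian of the corresponding integrals is a polynomial in the momenta, and its leading part is the Jacobian of the leading parts. So it is nonzero on a dense open set, **for every $\mu$ and $\nu$**. It therefore suffices to find one point of full rank.

**(a), (b).** Take the point given by Proposition 5. Using the invariances of the family, arrange that $|x|=1$ and $x\cdot p=0$. The joint fibre differential has kernel $\mathbb Rx$, so it is injective on $x^\perp$. This proves (b). In the complex case the point has $J=0$, and the differential is injective on the horizontal space $\{x,ix\}^\perp$. This proves (a).

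**(c).** Put the origin at a point of $E_2$ nearest to $E_1$. Then $E_2$ is linear and $E_1=c+V_1^\perp$ with $c\in V_{11}$. The motion in $V_{00}$ is free and splits off, so assume $V_{00}=0$.

If $V_{11}\neq0$, choose its basis so that $c$ is a multiple of the last vector, and omit the top level of this block from $\mathcal G$. The remaining functions are built from momenta of symmetries of $(E_1,E_2)$. Together with $H$, $F(\lambda)$ and $\Delta(\lambda)$, they form a commuting family.

At $c=0$ and $\mu=0$, this family without $H$ has fibre rank $N-1$ at some point. If $E_2\ne0$, this is Proposition 5. If $E_2=0$, then $V=V_{11}$, the function $F_\infty=2|x\wedge p|^2$ replaces the omitted one, and Lemma 4(i) applies.

These functions are invariant under $p\mapsto p+sx$. So we may assume $x\cdot p\neq0$, and then $\frac12|p|^2$ raises the rank to $N$. The rank remains $N$ for small $c$. The leading parts are homogeneous in $(x,c)$, so rescaling gives rank $N$ for every $c$. ∎

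## 7. Special cases and consequences

### 7.1. The Veselov–Ye system

Take $V=\mathbb C^2$ with Pauli matrices $\tau_k$. On $T^*S^3$ put
$$q_k=x\cdot\tau_kx,\qquad M_k=-\tfrac12(i\tau_kx)\cdot p.$$
These are the standard $e(3)^*$ variables, with $|q|=1$, $M\cdot q=-J/2$ and $|p|^2=4|M|^2$.

Let $\beta=\sqrt{B/A}$ and $n_{1,2}=(\pm\sqrt{1-\beta^2},0,\beta)$, and take $P_a=\frac12(1-n_a\cdot\tau)$. Then $r_a^2=\frac12(1-n_a\cdot q)$ and $r_1^2r_2^2=Q/(4A)$. Also
$$|u_a|^2=2(1+n_a\cdot q)|M|^2-4(n_a\cdot M)(M\cdot q),$$
$$x_a\cdot u_a=(M\times n_a)\cdot q,\qquad x_1\cdot x_2=\tfrac12\beta(\beta-q_3).$$
For $\mu=-2\mu_0/\sqrt A$, substitution in $H_S$ and (3) gives
$$H_S=4H_{VY},\qquad F_\infty=(2-\beta^2)H_S-\tfrac2AF_{VY}+2(2\beta^2-1)(M\cdot q)^2.$$
So we recover both the Hamiltonian and the integral of [1], and §2 supplies a Lax pair for every magnetic charge.

### 7.2. A three-body problem

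**Corollary 6.** *Three particles $y_1,y_2,y_3\in\mathbb R^d$ with arbitrary positive masses and potential $\mu/(|y_1-y_3|\,|y_2-y_3|)$ form an integrable system for every $d$.*

*Proof.* In the mass metric, $|y_a-y_3|$ is a constant multiple of the distance to the subspace $y_a=y_3$. Apply Theorem 1(c). ∎

### 7.3. Quadratic integrability without orthogonal separation

For scalar potentials in $\mathbb R^3$, quadratic integrability has commonly been identified with orthogonal separability; see [11] and [12, §2]. The following example shows that they differ.

Use Cartesian coordinates $x,y,z$, let $c,\mu\ne0$, and take two perpendicular skew lines:
$$U=\frac{\mu}{\sqrt{\big(y^2+(z-c)^2\big)\big(x^2+(z+c)^2\big)}}.$$
Put
$$I=\big(yp_z-(z-c)p_y\big)\big((z+c)p_x-xp_z\big)-xyU.$$

**Corollary 7.** *The functions $H,F_\infty,I$ are independent commuting quadratic integrals. The Hamilton–Jacobi equation of $H$ separates in no orthogonal coordinate system.*

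*Proof.* The residue of $W$ at $\lambda=0$ is a sum of two rank-one matrices, coming from the $y$- and $x$-axes. Expanding the determinant gives $\lim_{\lambda\to0}\lambda^2\Delta=-I^2$. So the three functions commute by Propositions 2 and 3. At the origin their leading parts are $\frac12|p|^2$, $c^2(|p|^2+3p_z^2)$ and $c^2p_xp_y$, which are independent.

For the last claim we use the classical description of orthogonal separation in $\mathbb R^3$ [13]. The coordinates must be one of eleven standard systems. Each system has a space of polynomial Killing tensors $\mathsf K$, and a separable potential satisfies $d(\mathsf K\,dU)=0$ for all of them. At any point outside the axes and focal curves of the system, some $\mathsf K$ has simple spectrum. In each of the eleven systems, any two straight lines in this exceptional set are parallel or intersect.

Suppose $U$ separates. By analyticity, $d(\mathsf K\,dU)=0$ holds everywhere off the two singular lines. Approach a point $q$ of the line $E_a$ along a unit normal $n$. The terms of order $r_a^{-3}$ give $[\mathsf K(q),\,3nn^T-P_a]=0$. Hence every normal $n$ is an eigenvector of $\mathsf K(q)$, so $\mathsf K(q)$ has a multiple eigenvalue. Both skew lines therefore lie in the exceptional set, a contradiction. ∎

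### 7.4. Scope

Theorem 1 is a classical result. I do not prove that the quartic integrals have commuting quantisations. I also do not treat hyperbolic spaces or the non-round metrics of [2].

## References

1. A. P. Veselov, Y. Ye, *New integrable two-centre problem on sphere in Dirac magnetic field*, Lett. Math. Phys. 110 (2020), 3105–3119; arXiv:1907.06174.
2. A. P. Veselov, Y. Ye, *Integrable generalisations of Dirac magnetic monopole*, J. Phys. A 53 (2020), 494004; arXiv:2006.06304.
3. S. Krivonos, A. Nersessian, V. Ohanyan, *Multi-center MICZ-Kepler system, supersymmetry and integrability*, arXiv:hep-th/0611268.
4. A. V. Bolsinov, A. Yu. Konyaev, V. S. Matveev, *Integrability of the magnetic geodesic flow on the sphere with a constant 2-form*, arXiv:2506.23312.
5. V. Dragović, B. Gajić, B. Jovanović, *A Lax representation and integrability of homogeneous exact magnetic flows on spheres in all dimensions*, arXiv:2506.23299.
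6. A. G. Reyman, M. A. Semenov-Tian-Shansky, *Group-theoretical methods in the theory of finite-dimensional integrable systems*, in Dynamical Systems VII, Springer, 1994.
7. M. R. Adams, J. Harnad, J. Hurtubise, *Dual moment maps into loop algebras*, Lett. Math. Phys. 20 (1990), 299–308.
8. J. Hietarinta, B. Grammaticos, B. Dorizzi, A. Ramani, *Coupling-constant metamorphosis and duality between integrable Hamiltonian systems*, Phys. Rev. Lett. 53 (1984), 1707–1710.
9. A. Thimm, *Integrable geodesic flows on homogeneous spaces*, Ergodic Theory Dynam. Systems 1 (1981), 495–517.
10. P. R. Halmos, *Two subspaces*, Trans. Amer. Math. Soc. 144 (1969), 381–389.
11. A. A. Makarov, J. A. Smorodinsky, Kh. Valiev, P. Winternitz, *A systematic search for nonrelativistic systems with dynamical symmetries*, Nuovo Cimento A 52 (1967), 1061–1084.
12. M. F. Hoque, L. Šnobl, *Family of nonstandard integrable and superintegrable classical Hamiltonian systems in non-vanishing magnetic fields*, arXiv:2212.05338.
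13. L. P. Eisenhart, *Separable systems of Stäckel*, Ann. of Math. 35 (1934), 284–305.
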